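# Optimal Regularity of Invariant Graphs for Cocycles in Bundles: finite smoothness case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint regularity, in the base and fiber variables, of the invariant graph of a partially hyperbolic cocycle (or bundle correspondence) of class $\mathcal C^r$, for every real $r\ge1$. The bundles may be non-trivial and infinite-dimensional. When the fibers are not expanded along the graph, the graph is $\mathcal C^\rho$ as soon as $\lambda_u\lambda_s^{\min\{1,r-\rho\}}\mu^\rho<1$. At equality it lies in the Hölder–Zygmund class of order $\rho$, except for $\rho=r-1$ and $\rho=r$, where a logarithm may be lost. There is a corresponding condition for expanded fibers. Examples show that the thresholds and the exceptions are sharp. Applications are given to strong stable manifolds, and to the optimality of the Hölder exponent of holonomies of $C^1$ diffeomorphisms, which was anticipated by Pugh, Shub and Wilkinson.

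## 1. Introduction

### 1.1. Motivation

Strong stable and pseudo-stable foliations can be described by invariant graphs of cocycles. Their transverse regularity is limited both by the expansion of the base and by the smoothness of the system. Chen [Che19] developed a general theory of such graphs, building on [HPS77, Cha08], which covers non-trivial bundles and ill-posed equations. His regularity theorem leaves three questions open.

**Smoothness.** It treats at most first derivatives in the base and their Hölder continuity, under conditions that change from case to case. What is the condition for arbitrary orders of the data and of the graph?

**Spectral gap.** Its conditions involve in general a product of separate suprema along orbits, and the rates must be almost continuous. Is a pointwise inequality enough?

**Critical exponent.** All its inequalities are strict. What happens at equality, and beyond?

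### 1.2. Nontechnical overview of the results, proofs and applications

**Regularity of invariant graphs.** Let $\lambda_s$ be the forward rate along the graph, $\lambda_u$ the backward rate transverse to it, and $\mu$ the expansion rate of the base map. These are functions on the base, with $\sup\lambda_s\lambda_u<1$. For $0<\rho\le r$ put

$$
b_\rho=\begin{cases}\lambda_u\max\{\lambda_s^{\min\{1,\,r-\rho\}}\mu^\rho,\ \lambda_s\}&\text{where }\lambda_s\le1,\\[2pt] \lambda_u\,\lambda_s^{\max\{1,\rho\}}\max\{1,\mu\}^\rho&\text{where }\lambda_s\ge1.\end{cases}\tag{1.1}
$$

Let $\mathcal E$ consist of $r$, of $r-1$ if $\lambda_s<1$ somewhere, and of $1$ if $\lambda_s>1$ somewhere. The function spaces used below are defined in Section 1.3.

**Theorem A (Regularity).** *Let $f$ be the invariant graph through the zero section of a uniformly $\mathcal C^r$ partially hyperbolic bundle correspondence, $r\ge1$, and let $0<\rho\le r$.*

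1. *If $\sup b_\rho<1$, then $f\in\mathcal C^\rho$.*

*Suppose instead that $b_\rho\le1$, and that $\sup\lambda_s\le1$ or $\inf\mu>1$.*

2. *If $\rho\notin\mathcal E$, then $f\in\mathcal C^\rho_*$.*
3. *In any case, $f\in\mathcal C^\rho_{\log}$.*

**Theorem B (Sharpness).** *For every $r\ge1$ and all positive constants $\lambda_s,\lambda_u,\mu$ with $\lambda_s\lambda_u<1$, there is a finite-dimensional $\mathcal C^r$ system with these rates such that $f\notin\mathcal C^\rho_*$ whenever $b_\rho>1$, and whenever $b_\rho=1$ and $\rho\in\mathcal E$.*

The precise hypotheses are in Sections 2.1 and 3.1. For constant rates with $\lambda_s<1<\mu$, the optimal exponent is therefore

$$
\min\Big\{r,\ \ \frac{-\log(\lambda_u\lambda_s^{\,r})}{\log(\mu/\lambda_s)},\ \ \frac{-\log(\lambda_u\lambda_s)}{\log\mu}\Big\}.
$$

For constant $\lambda_s<1$, the conditions on base regularity in the regularity theorem of [Che19, Introduction] are the following instances of (1.1), with $0<\alpha\le1$.

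| item in [Che19] | $r$ | $\rho$ | quantity required to be $<1$ |
|---|---|---|---|
| (4) | 1 | $\alpha$ | $\lambda_u\lambda_s^{1-\alpha}\mu^\alpha$ |
| (5), (8) | 2 | $\alpha$ | $\lambda_u\lambda_s\mu^\alpha$ |
| (10) | 2 | $1+\alpha$ | $\lambda_u\lambda_s^{1-\alpha}\mu^{1+\alpha}$ |
| (11) | 3 | $1+\alpha$ | $\lambda_u\lambda_s\mu^{1+\alpha}$ |

Chen also treats fractional data when $\rho\le1$. For foliations, the case in which a whole derivative is given up is classical [HPS77, Fen77, PSW97]. The case $r=1$ is in [Wil13]. The case $r=2<\rho+1$, near a fixed point and with an arbitrarily small loss in the exponent, is in [ZZJ14]. Differentiability of holonomies of $C^{1+\alpha}$ diffeomorphisms is proved in [Sag23, KS26]; those papers allow rough center leaves, which we do not. For sufficiently smooth Anosov systems, critical and sharp results on the splitting are due to Hurder and Katok [HK90], Hasselblatt [Has94], and Hasselblatt and Wilkinson [HW99].

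To our knowledge, the whole range of pairs $(r,\rho)$, the classification at equality and the matching examples are new. We need no connection on the bundles and no continuity of the rates.

There are three limitations.

- The equality case is not settled here when $\sup\lambda_s>1$ and $\inf\mu\le1$.
- We allow base derivatives to grow linearly along the fibers, so that linear cocycles are included, and (1.1) is sharp for this class. When $\lambda_s>1$ and $\rho>1$, weaker conditions can suffice if all derivatives are bounded, as in [Che19].
- We do not revisit Chen's separate statements on fiber derivatives or on mere continuity.

**A nontechnical overview of the proofs.** We compare the orbits starting in a ball of radius $h$ with the orbit of its center, and we measure their distance from polynomials. The Lyapunov–Perron estimate applies directly to this distance. The main term is the forcing obtained by moving the base point while freezing the fiber point. It has a small $\mathcal C^{r-1}$ norm and a bounded $\mathcal C^r$ norm, and the competition between these bounds produces (1.1). The remaining term is quadratic, and its gain in order lets us reach equality. Smoothness is recovered by Campanato's argument [Cam64], which was also used in dynamics in [Wil13].

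**Applications.** Corollary 5.1 transfers Theorem A, including equality, to strong stable manifolds. Corollary 5.2 shows that Wilkinson's Hölder exponent for holonomies of $C^1$ diffeomorphisms is optimal. This was stated as a belief, without proof, in [PSW12, Section 4].

### 1.3. Structure of this paper

Section 2 deals with hyperbolicity and existence. Theorems A and B are proved in Sections 3 and 4, and the applications in Section 5. Appendix A contains the facts on polynomial approximation.

**Guide to notation.**

- $\langle a\rangle$ is the largest integer strictly less than $a$, and $a_+=\max\{a,0\}$.
- $\mathcal C^a$ consists of the maps with bounded derivatives of orders $0,\dots,\langle a\rangle$, the last being Hölder of exponent $a-\langle a\rangle\in(0,1]$. Thus $\mathcal C^1=C^{0,1}$ and $\mathcal C^2=C^{1,1}$.
- $\mathcal C^a_{\log}$ is defined likewise, with the modulus $h^{a-\langle a\rangle}\log(1/h)$.
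- $\mathcal C^a_*=\mathcal C^a$ if $a\notin\mathbb N$. For $a\in\mathbb N$ it is the Zygmund class: the Lipschitz condition on $D^{a-1}\phi$ is replaced by continuity and the bound $C|v|$ on its second differences of step $v$.
- $m_n=u^n(m)$ and $\lambda^{(n)}=\lambda(m_0)\cdots\lambda(m_{n-1})$. Product spaces carry the maximum norm.
- $E_j$ and $\mathcal O_a(\ell)$ are defined in Appendix A.
- Constants $C$ are independent of base points, times, and the radius $h$.

## 2. Hyperbolicity and existence of invariant graphs

### 2.1. Definitions

Let $X,Y$ be bundles over $M$ with Banach fibers, and let $u:M\to M$. As in [Cha08, Che19], a bundle correspondence is given by generating maps

$$\Phi_m=(F_m,G_m):X_m\times Y_{u(m)}\to X_{u(m)}\times Y_m.$$

We assume $\Phi_m(0)=0$. An *orbit* over $m$ is a sequence $z_n=(x_n,y_n)$ with $(x_{n+1},y_n)=\Phi_{m_n}(x_n,y_{n+1})$.

All rates are bounded away from $0$ and $\infty$, and $\sup\lambda_s\lambda_u<1$. Put $S_n=\lambda_s^{(n)}$, $U_n=\lambda_u^{(n)}$ and

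$$g(n,i)=S_n/S_i\quad(i\le n),\qquad g(n,i)=U_i/U_n\quad(i\ge n).$$

A positive sequence $c_n$ is *admissible* if $\lambda_s(m_n)\le c_{n+1}/c_n\le1/\lambda_u(m_n)$. In that case $g(n,i)c_i\le c_n$. It is *strictly admissible* if both inequalities hold with a uniform factor to spare. In that case $\sum_i g(n,i)c_i\le Cc_n$.

We use the following form of hyperbolicity.

**(D)** For all $m$ and $N\ge1$, the problem

$$x_0=\xi,\qquad y_N=\eta,\qquad (x_{n+1},y_n)=\Phi_{m_n}(x_n,y_{n+1})+e_n\quad(0\le n<N)$$

has a unique solution for all data $(\xi,\eta,e)$. Differences of solutions satisfy

$$|\Delta z_n|\le C\Big(g(n,0)|\Delta\xi|+g(n,N)|\Delta\eta|+\sum_{i<N}g(n,i)|\Delta e_i|\Big).$$

### 2.2. Relation with the (A)(B) condition

The (A)(B) and angle conditions of [Che19] provide, along each orbit, numbers $\alpha_n,\beta_n$ that are uniformly bounded, with $\alpha_n\beta_n$ uniformly less than $1$. For two solutions of the $n$th step:

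- (A) If $|\Delta x_n|\le\alpha_n|\Delta y_n|$, then $|\Delta x_{n+1}|\le\alpha_{n+1}|\Delta y_{n+1}|$ and $|\Delta y_n|\le\lambda_u(m_n)|\Delta y_{n+1}|$.
- (B) If $|\Delta y_{n+1}|\le\beta_{n+1}|\Delta x_{n+1}|$, then $|\Delta y_n|\le\beta_n|\Delta x_n|$ and $|\Delta x_{n+1}|\le\lambda_s(m_n)|\Delta x_n|$.

**Lemma 2.1.** *These conditions imply (D) with the same rates.*

*Proof.* Adding $e_n=(e_n^X,e_n^Y)$ affects neither (A) nor (B). By these conditions $F$ and $G$ are uniformly Lipschitz, and $F_{m_n}$ is $\alpha_{n+1}$-Lipschitz in $y$.

Start with $\phi_N\equiv\eta$. Given a $\beta_{n+1}$-Lipschitz map $\phi_{n+1}$, the equation $x_{n+1}=F_{m_n}(x_n,\phi_{n+1}(x_{n+1}))+e_n^X$ is uniquely solvable by contraction. The resulting $y_n=\phi_n(x_n)$ is $\beta_n$-Lipschitz by (B). This proves unique solvability.

Now change one datum at a time. A change of $\xi$ is controlled by (B), and a change of $\eta$ by (A). A change of $e_i$ of size $d$ leaves $\phi_n$ unchanged for $n>i$, and moves $\phi_i$ uniformly by at most $Cd$. Hence $|\Delta y_i|\le\beta_i|\Delta x_i|+Cd$. Since $\Delta x_0=0$, (A) gives $|\Delta x_i|\le\alpha_i|\Delta y_i|$. Thus $|\Delta z_i|\le Cd$, and then $|\Delta z_{i+1}|\le Cd$. Propagate backward with (A) and forward with (B). ∎

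### 2.3. The invariant graph

**Lemma 2.2.** *Assume (D). For each $\xi\in X_m$ there is a unique orbit with $x_0=\xi$ and $U_n|y_n|\to0$. It satisfies $|z_n|\le CS_n|\xi|$, and $f_m(\xi)=y_0$ defines an invariant, fiberwise Lipschitz graph. If $z'_0,\dots,z'_N$ is any orbit segment with $x'_0=\xi$, then*

$$|z_N|\le C|z'_N|.\tag{2.1}$$

*Proof.* Let $z^N$ be the solution with $\eta=0$ and $e=0$. Comparison with the zero solution gives $|z^N_n|\le CS_n|\xi|$. Hence $|z^{N+1}_n-z^N_n|\le CS_NU_N|\xi|/U_n$, and $z^N$ converges. Uniqueness and Lipschitz dependence follow from (D), and invariance follows from uniqueness.

For (2.1), consider the sequence equal to $z'_n$ for $n<N$ and to $0$ afterwards. Its only nonzero error is $e_{N-1}$. This is at most $C|z'_N|$, because $\Phi$ is Lipschitz by (D). Compare this sequence with $z$ on $[0,N_1]$ and let $N_1\to\infty$. ∎

Under (A)(B), uniqueness shows that $f$ is the graph constructed in [Che19].

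## 3. Regularity of invariant graphs

### 3.1. Settings and statement

Fix $r\ge1$. All bounds below are uniform in $m$.

**(H1)** (About $M,X,Y$.) Each $m$ has a chart $\chi_m:B_m\to M$ with $\chi_m(0)=m$, where $B_m$ is a ball of fixed radius in a Banach space. Over it, $X$ and $Y$ have fiberwise bi-Lipschitz trivializations which fix $0$ and are the identity at $m$. For $m'\in\chi_m(\frac12B_m)$, the transition maps between the charts at $m$ and $m'$, and their inverses, are defined over a ball of fixed size about $m'$ and are $\mathcal C^r$ on bounded sets.

**(H2)** (About $u$.) The maps $\hat u_m=\chi_{u(m)}^{-1}\circ u\circ\chi_m$ are $\mathcal C^r$ on a ball $|p|<\delta_1$. If $r>1$, then $\|D\hat u_{m_{n-1}}(0)\cdots D\hat u_{m_0}(0)\|\le C\mu^{(n)}$. If $r=1$, then $|\hat u_m(p)|\le\mu(m)|p|$.

**(H3)** (About $\Phi$.) The local representations $\hat\Phi_m(p,v)$, for $|p|<\delta_1$ and $v\in X_m\times Y_{u(m)}$, are $\mathcal C^r$ on bounded sets, and

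$$\|\hat\Phi_m(\cdot,v)\|_{\mathcal C^r}\le C(1+|v|),\qquad \|D_v\hat\Phi_m\|_{\mathcal C^{r-1}}\le C\quad(\text{the latter if }r>1).$$

We write $f\in\mathcal C^\rho$ if, for each $R$, the local representations $\hat f_m$ are uniformly $\mathcal C^\rho$ on $\frac12B_m\times\{|x|<R\}$. The same convention applies to the other classes.

**Theorem 3.1.** *Under (D) and (H1)–(H3), assertions (1)–(3) of Theorem A hold.*

To treat the three assertions together, put

$$(j_*,\omega(h))=\begin{cases}(\langle\rho\rangle,\ h^\rho)&\text{in case (1)},\\ (\lfloor\rho\rfloor,\ h^\rho)&\text{in case (2)},\\ (\langle\rho\rangle,\ h^\rho\log(1/h))&\text{in case (3)}.\end{cases}$$

By Lemma A.2, it suffices to approximate $\hat f$ on each small ball of radius $h$ by a polynomial of degree at most $j_*$, with error $C\omega(h)$.

### 3.2. Weights and the family of orbits

Put $\theta(a)=\min\{1,r-a\}$, $\overline\lambda=\max\{1,\lambda_s\}$, $\underline\lambda=\min\{1,\lambda_s\}$ and $\nu=\max\{1,\mu\}$. Then

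$$b_\rho=\lambda_u\,w\,\nu^\rho\,\overline\lambda^{(\rho-1)_+},\qquad w=\max\{\lambda_s,\ \lambda_s^{\theta(\rho)}(\mu/\nu)^\rho\}\le\overline\lambda.\tag{3.1}$$

For a small $\varepsilon>0$, replace $\mu$ by $\max\{\mu,(1+\varepsilon)\underline\lambda\}$ and $\nu$ by $\max\{\mu,1+\varepsilon\}$. Then redefine $w$ and $b_\rho$ by (3.1). The hypotheses persist:

- Since $\lambda_s^{\theta(\rho)}\underline\lambda^\rho\le\lambda_s$, the function $b_\rho$ grows by at most a factor $(1+\varepsilon)^\rho$. This suffices in case (1).
- If $\sup\lambda_s\le1$, the new function is at most $\max\{b_\rho,(1+\varepsilon)^\rho\lambda_s\lambda_u\}$.
- If $\inf\mu>1$, nothing changes.

We may thus assume

$$\nu\ge1+\varepsilon,\qquad\nu\ge\mu\ge(1+\varepsilon)\underline\lambda.\tag{3.2}$$

Fix a chart, and a point $(m,x^*)$ in its inner half with $|x^*|<R$. At time $0$ we use this chart, translated so that $m$ has coordinate $0$. At times $n\ge1$ we use the chart at $m_n$. Denote the local representations by $\hat u_n$ and $\hat\Phi_n$.

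The choice at time $0$ only changes constants. Indeed, only bounded fiber points will occur in the first step, so the bounds in (H3) persist there by (H1). Condition (D) persists because $x_0$ is only an input and $y_0$ only an output.

For $t=(t_1,t_2)$ in the unit ball, put $p_0(t)=ht_1$ and $p_{n+1}=\hat u_n(p_n)$. Let $z_n(t)$ be the orbit of Lemma 2.2 over the point $p_0(t)$, with $x_0(t)=x^*+ht_2$, written in these charts. Put

$$z_n^*=z_n(0),\qquad \zeta_n=z_n-z_n^*,\qquad v_n=(x_n,y_{n+1}),\qquad v_n^*=v_n(0).$$

Norms $\|\cdot\|$ of these functions are suprema over $t$. Our goal is

$$E_{j_*}(\zeta_0)\le C\omega(h).\tag{3.3}$$

All rates are from now on evaluated along the orbit of $m$. Set

$$\pi_n=h\mu^{(n)},\qquad\ell_n=h\nu^{(n)},\qquad W_n=w^{(n)},\qquad B_n=b_\rho^{(n)}\le1.$$

Then $\pi_n\le\ell_n$ and $U_nW_n\ell_n^\rho\le h^\rho B_n$. Moreover,

$$S_n\le W_n,\qquad S_n^{\theta(a)}\pi_n^a\le W_n\ell_n^a\quad(0<a\le\rho).\tag{3.4}$$

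To see this, note that $\lambda_s^{\theta(a)}(\mu/\nu)^a$ is at most $\lambda_s$ for $a\le r-1$, and that its logarithm is affine in $a$ on $[r-1,r]$.

Fix a small $\delta>0$, and let $h<\delta$. Let $N$ be the first $n$ for which $\ell_n\ge\delta$ or, when $r=1$, $\pi_n\ge S_n$. Put $\gamma=\min\{1,r-1\}$ if $r>1$, and $\gamma=1$ if $r=1$. By (3.2), $N\le C\log(1/h)$ and $\sum_{n\le N}\ell_n^\gamma\le C\delta^\gamma$, with $C$ independent of $\delta$. Apart from the two absorption arguments that fix $\delta$, constants may depend on it. We also have

$$S_N\le CW_N\ell_N^\rho.\tag{3.5}$$

This is clear if $\ell_N\ge\delta$. Otherwise $r=1$ and $S_N\le S_N^{1-\rho}\pi_N^\rho$, so (3.4) applies.

### 3.3. The base orbit and the forcing

**Lemma 3.2.** *For small $\delta$ and $n\le N$, the map $p_n$ is defined and $\|p_n\|\le C\pi_n$. If $r>1$, then $(\ell_n/\pi_n)p_n\in\mathcal O_r(\ell_n)$.*

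*Proof.* The case $r=1$ is (H2). For $r>1$, write $p_{n+1}=D\hat u_n(0)p_n+\Psi_n(p_n)p_n$, with $\Psi_n\in\mathcal C^{r-1}$ and $\Psi_n(0)=0$. Variation of constants gives

$$\|p_n\|\le C\pi_n\Big(1+\sum_{i<n}\|p_i\|^{1+\gamma}/\pi_i\Big).$$

Since $\sum\pi_i^\gamma\le C\delta^\gamma$, the first assertion follows by induction.

Thus $(\ell_n/\pi_n)p_n\in\mathcal O_a(\ell_n)$ for $a=1$. Suppose this holds for some $a\ge1$, and put $a'=\min\{a+1,r\}$. Lemma A.1(c) gives $\Psi_n(p_n)p_n\in(\pi_n/\ell_n)\mathcal O_{a'}(\ell_n)$. As $p_0$ is linear in $t$, we obtain for $j\ge1$

$$E_j(p_n)\le C\pi_n\sum_{i<n}\ell_i^{\min\{j,a'-1\}}\le C\pi_n\ell_n^{\min\{j,a'-1\}}.$$

By Lemma A.1(a), the assertion holds for $a'$. Finitely many steps reach $r$. ∎

Define $\psi_n(p)=\hat\Phi_n(p,v_n^*)-\hat\Phi_n(0,v_n^*)$. If $r>1$, put $\Omega_{0,n}=\|\psi_n\circ p_n\|$ and $\Omega_{j,n}=E_j(\psi_n\circ p_n)$ for $j\ge1$. If $r=1$, only $j=0$ occurs, and we put $\Omega_{0,n}=\pi_n(1+S_n)$.

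**Lemma 3.3.** *For $n<N$ and $0<a\le\sigma\le\min\{j+1,r\}$,*

$$\Omega_{j,n}\le C\big(S_n\ell_n^\sigma+S_n^{\theta(a)}\pi_n^a\big).$$

*If $S_n\ge1$, the second term can be omitted. In particular, $\Omega_{j,n}\le CW_n\ell_n^a$ for $0<a\le\min\{j+1,\rho\}$.*

*Proof.* Drop the index $n$ from $S,\pi,\ell,\psi$. For $r=1$, the assertion follows from $\pi<S$ and $\pi\le\ell$. Let $r>1$. Since $\psi\circ p_n$ vanishes at $t=0$, it suffices to bound $E_j(\psi\circ p_n)$, also when $j=0$.

From $\hat\Phi_n(p,0)=0$, $|v_n^*|\le CS$ and (H3), we get

$$\|\psi\|_{\mathcal C^{r-1}}\le CS,\qquad\|\psi\|_{\mathcal C^r}\le C(1+S).$$

Let $k=\langle r\rangle$, let $P_1,\dots,P_k$ be the homogeneous Taylor terms of $\psi$ at $0$, and put $\mathcal R=\psi-\sum_{i<k}P_i$. Then $\|P_i\|\le CS$ for $i<k$, and

$$|\mathcal R(p)|\le CS|p|^{r-1},\qquad|\mathcal R(p)-P_k(p)|\le C(1+S)|p|^r.\tag{3.6}$$

Lemmas 3.2 and A.1(a),(b) give

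$$E_j(P_i\circ p_n)\le C\|P_i\|\,\pi^i\ell^{(\sigma-i)_+}.$$

So the terms with $i<k$ contribute at most $CS\ell^\sigma$. If $S\ge1$, then $\|P_k\|\le CS$, and the same bound holds for $\mathcal R$.

Let $S<1$ and $q=\pi/S$. If $a\le r-1$ or $q\ge1$, the first estimate in (3.6) gives

$$\|\mathcal R\circ p_n\|\le CS\pi^{r-1}\le CS^{\theta(a)}\pi^a.$$

There remains the case $a>r-1$ and $q<1$, in which $S^{\theta(a)}\pi^a=S^rq^a$. Evaluating (3.6) at $|p|=\delta_1S/2$ yields $\|P_k\|\le CS^{r-k}$. Therefore

$$E_j(\mathcal R\circ p_n)\le CS^r\big(q^r+q^k\ell^{(\sigma-k)_+}\big).$$

Here $q^r\le q^a$. The second summand is also at most $q^a$ if $a\le k$ or $q\ge\ell$. Finally, if $a>k$ and $q<\ell$, then

$$S^rq^k\ell^{\sigma-k}=S\pi^{r-1}q^{k+1-r}\ell^{\sigma-k}\le S\ell^\sigma.$$

The last assertion of the lemma follows from (3.4) with $\sigma=a$. ∎

**Lemma 3.4.** $\sum_{n<N}U_n\Omega_{j_*,n}\le C\omega(h)$.

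*Proof.* By Lemma 3.3, each term is at most $Ch^\rho B_n$. This settles cases (1) and (3).

In case (2) we have $\rho<\min\{j_*+1,r\}$, so we can take $\sigma=\rho+\varsigma$ in Lemma 3.3 with a small $\varsigma>0$. The first term there contributes

$$\sum_n U_nS_n\ell_n^\sigma\le h^\rho\sum_n\ell_n^\varsigma\le Ch^\rho.$$

If $\rho<r-1$, choose $a=\sigma\le r-1$; the second term is then at most the first. If $\lambda_s\ge1$ everywhere, the second term is absent.

Since $\rho\notin\mathcal E$, only the case $r-1<\rho<r$ remains. Take $a=\rho\pm\varsigma\in(r-1,r)$, and put $q_n=\pi_n/\underline\lambda^{(n)}$. We have $\lambda_s^{r-a}\le\overline\lambda\,\underline\lambda^{r-a}$ and $\lambda_u\overline\lambda\,\underline\lambda^{r-\rho}\mu^\rho\le b_\rho\le1$. Hence

$$U_nS_n^{r-a}\pi_n^a\le h^\rho q_n^{a-\rho}.$$

Choose the better sign for each $n$. By (3.2), $q_{n+1}\ge(1+\varepsilon)q_n$, so $\sum_n\min\{q_n^\varsigma,q_n^{-\varsigma}\}\le C$. ∎

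### 3.4. Hölder continuity

**Lemma 3.5.** *For small $\delta$ and every admissible sequence $c_n$, we have $\|\zeta_n\|\le C\Xi c_n$ for $n\le N$, where*

$$\Xi=\frac h{c_0}+\frac{S_N}{c_N}+\max_{n\le N}\frac1{c_n}\sum_{i<N}g(n,i)\Omega_{0,i}.$$

*Proof.* Fix $t$, and let $z'$ be either $z(t)$ or the orbit segment over $p_0(t)$ with $x'_0=x_0(t)$ and $y'_N=0$. Put $v_i'=(x_i',y_{i+1}')$. Then $z'$ solves the problem in (D) over $m$, with errors $e_i=\hat\Phi_i(p_i,v'_i)-\hat\Phi_i(0,v'_i)$. By (H3),

$$|e_i|\le C\Omega_{0,i}+C\ell_i^\gamma|v'_i-v_i^*|.$$

Put $K=\max_{n\le N}|z'_n-z_n^*|/c_n$. Since $c_{i+1}\le Cc_i$ and $|y_N^*|\le CS_N$, condition (D) gives

$$K\le C\big(\Xi+|y'_N|/c_N\big)+C\delta^\gamma K.$$

For small $\delta$ the last term is absorbed.

Apply this first to the segment with $y'_N=0$. It yields $|z'_N|\le C\Xi c_N$. By (2.1), applied over the point $p_0(t)$, also $|z_N(t)|\le C\Xi c_N$. Now apply the same estimate to $z'=z(t)$. ∎

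Take $c_n=1/U_n$. As $U_ng(n,i)\le U_i$, (3.5) gives

$$\|\zeta_0\|\le C\Big(h+h^\rho+\sum_{i<N}U_i\Omega_{0,i}\Big).$$

Together with Lemma 3.4, this proves (3.3) when $j_*=0$.

Next let $0<a<\rho$ with $a\le1$. By (3.1) and (3.2), the sequence $W_n\ell_n^a$ is strictly admissible. Lemmas 3.3 and 3.5, together with (3.5), give

$$\|\zeta_n\|\le CW_n\ell_n^a\qquad(n\le N).\tag{3.7}$$

### 3.5. Higher order smoothness

Assume now $j_*\ge1$, so that $r>1$ and $\ell_N\ge\delta$. Write $\zeta_n=(\zeta_n^X,\zeta_n^Y)$, $\Delta_n=v_n-v_n^*$ and $A_n=D_v\hat\Phi_n(0,v_n^*)$. Then

$$(\zeta^X_{n+1},\zeta^Y_n)=A_n\Delta_n+\psi_n(p_n)+Q_n,$$

where

$$Q_n=\Big(\int_0^1\big[D_v\hat\Phi_n(p_n,v_n^*+\tau\Delta_n)-A_n\big]\,d\tau\Big)\Delta_n.\tag{3.8}$$

The integral is a uniformly $\mathcal C^{r-1}$ function of $(p_n,\Delta_n)$ that vanishes at $0$.

**Lemma 3.6.** *For $j\ge1$ and $n\le N'\le N$,*

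$$E_j(\zeta_n)\le C\Big(g(n,N')\|\zeta_{N'}\|+\sum_{i<N'}g(n,i)\big[\Omega_{j,i}+E_j(Q_i)\big]\Big).$$

*Proof.* Consider the map that sends a sequence on $[0,N']$ to its data $(\xi,\eta,e)$ in (D). It is a bijection with Lipschitz inverse, and it is differentiable at $z^*$. Its derivative inherits the estimate in (D), and so has closed range. Difference quotients of the inverse are bounded, and their images under the derivative converge to any prescribed datum. So the range is also dense. Hence the linear system $(A_n)$ satisfies (D).

Its solution operator is linear and bounded, so it takes polynomials in $t$ of degree at most $j$ to polynomials of degree at most $j$. Replace each forcing term by a nearly best polynomial approximation, replace $\zeta^Y_{N'}$ by $0$, and keep the linear function $\zeta_0^X$. Subtract the resulting solution from $\zeta$ and apply (D). ∎

*End of the proof of Theorem 3.1.* Suppose first that $\rho>1$. Put

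$$\hat\ell_n=\ell_n\overline\lambda^{(n)},\qquad V_n=W_n/\overline\lambda^{(n)}\le1,$$

so that $U_nV_n\hat\ell_n^\rho=h^\rho B_n$. Let $N'\le N$ be the first $n$ with $\hat\ell_n\ge\delta$. For small $\delta$ we have $\hat\ell_{N'}\le1$. We claim that

$$\zeta_n\in V_n\mathcal O_a(\hat\ell_n)\qquad(n\le N',\ 1\le a<\rho).\tag{3.9}$$

For $a=1$ this is (3.7). Assume it for some $a$. Consecutive weights are comparable, so $\Delta_n\in V_n\mathcal O_a(\hat\ell_n)$. Lemma 3.2, (3.8) and Lemma A.1(c) then give

$$Q_n\in V_n\mathcal O_{\min\{a+1,r\}}(\hat\ell_n)\qquad(n<N').\tag{3.10}$$

Let $1\le a'\le a+1$ with $a'<\rho$. For $j\ge1$, put $\sigma=\min\{j+1,a'\}$ and $c_n=V_n\hat\ell_n^\sigma$. The ratio $c_{n+1}/c_n=w\nu^\sigma\overline\lambda^{\sigma-1}$ lies between $(1+\varepsilon)\lambda_s$ and $(1+\varepsilon)^{\sigma-\rho}/\lambda_u$. So $c_n$ is strictly admissible. Moreover,

$$\Omega_{j,n}\le CW_n\ell_n^\sigma\le Cc_n,\qquad E_j(Q_n)\le Cc_n,\qquad\|\zeta_{N'}\|\le CV_{N'}\le Cc_{N'}.$$

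Lemma 3.6 gives $E_j(\zeta_n)\le Cc_n$. By Lemma A.1(a), (3.9) holds for $a'$. This proves the claim.

Now take $\sigma=\rho$ in cases (1) and (3). In case (2), take $\sigma$ slightly larger than $\rho$. In each case $\sigma\le\min\{j_*+1,r\}$, and (3.10) applies with $a=\max\{1,\sigma-1\}<\rho$. It gives

$$U_nE_{j_*}(Q_n)\le Ch^\rho B_n\hat\ell_n^{\sigma-\rho}.$$

The sum over $n<N'$ is at most $C\omega(h)$. Also $U_{N'}\|\zeta_{N'}\|\le Ch^\rho$. Lemma 3.6 at $n=0$ and Lemma 3.4 now give (3.3).

It remains to treat case (2) with $\rho=1$. Since $1\notin\mathcal E$, we have $\lambda_s\le1$ everywhere, and so $W_n\le1$. Choose $a<1$ with $a(1+\gamma)>1$. By (3.7) and (3.8),

$$\|Q_n\|\le C(\ell_n+\|\Delta_n\|)^\gamma\|\Delta_n\|\le CW_n\ell_n^{a(1+\gamma)}.$$

Thus $\sum_{n<N}U_n\|Q_n\|\le Ch$, and $U_N\|\zeta_N\|\le Ch$. Lemma 3.6 with $N'=N$ and Lemma 3.4 again give (3.3). ∎

## 4. Sharpness of the spectral gap conditions

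*Proof of Theorem B.* Take $M=Y=\mathbb R$, $u(p)=\mu p$, and trivial bundles. In both examples below, $F$ is $\lambda_s$ times a linear isometry of $x$, and $G=\lambda_uy+\Gamma(p,x)$ with $\Gamma$ Lipschitz. Hence (A)(B) holds with exactly the given rates, with $\alpha_n=0$ and $\beta_n=\operatorname{Lip}\Gamma/(1-\lambda_s\lambda_u)$. The graph is

$$f(p,x_0)=\sum_{n\ge0}\lambda_u^n\,\Gamma(\mu^np,x_n).$$

A function of one variable in $\mathcal C_*^\rho$ that vanishes for $p\le0$ is $O(p^\rho)$. For integer $\rho$, this follows from the second difference at $0$. We shall violate this bound. Fix a smooth $\kappa\ge0$ that is supported in $[-2,2]$ and equals $1$ on $[-1,1]$.

**The case $\lambda_s\le1$.** Let $X=\mathbb R$, $F=\lambda_sx$ and

$$\Gamma(p,x)=\kappa(p)\kappa(x)\,\frac{x\,p_+^r}{\sqrt{p^2+x^2}},\qquad\Gamma(0,0)=0.\tag{4.1}$$

This function is $\mathcal C^r$ away from the origin and homogeneous of degree $r$ near it, so it is $\mathcal C^r$. We have $f(p,1)=0$ for $p\le0$. For $p>0$,

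$$f(p,1)\ge\frac1{\sqrt2}\sum_{n:\ \mu^np\le1}\lambda_u^n\min\{(\mu^np)^r,\ \lambda_s^n(\mu^np)^{r-1}\}.$$

If $b_\rho\ge1$, then $\mu>1$ when $\rho\le r-1$, and $\mu>\lambda_s$ when $\rho\ge r-1$.

Suppose $b_\rho>1$. Take $p=\mu^{-n}$ when $\rho\le r-1$, and $p=(\lambda_s/\mu)^n$ otherwise. The $n$th summand equals $b_\rho^np^\rho$, so $f(p,1)/p^\rho$ is unbounded.

If $b_r=1$, each summand with $\mu^np\le\lambda_s^n$ equals $p^r$. If $b_{r-1}=1$ and $\lambda_s<1$, each summand with $\lambda_s^n\le\mu^np\le1$ equals $p^{r-1}$. In either case the number of such summands is comparable to $\log(1/p)$.

**The case $\lambda_s>1$.** Let $X=\mathbb C$ and

$$F=\lambda_se^{i\tau(p)}x,\qquad\Gamma=\phi(\operatorname{Im}x),\qquad\phi(s)=s_+^r(1+s^2)^{(1-r)/2}.$$

If $\mu\le1$, take $\tau=0$ and put $\tilde f(p)=f(0,ip)$.

If $\mu>1$, take $\tau(p)=\epsilon p\kappa(p)$, with $\epsilon>0$ so small that $\sum_l|\tau(\mu^lp)|\le1$ for all $p$. Put $\tilde f(p)=f(p,1)$. For $n\ge1$, the number $\operatorname{Im}x_n=\lambda_s^n\sin\sum_{l<n}\tau(\mu^lp)$ is zero or has the sign of $p$. It is at least $c(\lambda_s\mu)^np$ when $0<p\le\mu^{-n}$.

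In both situations (H3) holds and $\tilde f$ vanishes for $p\le0$. With $\nu=\max\{1,\mu\}$ and $q_n=(\lambda_s\nu)^np$, we have for $p>0$

$$\tilde f(p)\ge c\sum_{n\ge1:\ \nu^np\le1}\lambda_u^n\min\{q_n^r,q_n\}.$$

Suppose $b_\rho>1$. Take $p=\nu^{-n}$ when $\rho\le1$, in which case necessarily $\nu>1$. Take $p=(\lambda_s\nu)^{-n}$ otherwise. Again the $n$th summand is $b_\rho^np^\rho$.

If $b_r=1$, the summands with $q_n\le1$ equal $p^r$. If $b_1=1$, then $\nu>1$, and the summands with $q_n\ge1$ equal $p$. In either case their number is comparable to $\log(1/p)$. ∎

**Remark 4.1.** The Zygmund class in Theorem A(2) cannot be replaced by $\mathcal C^\rho$. Let $\lambda_s\le1$, and let $\rho\notin\mathcal E$ be an integer with $b_\rho=1$. In the first example take $\Gamma=xp^\rho\kappa(p)\kappa(x)$ if $\rho\le r-1$, and $\Gamma=x_+^{r-\rho}p^\rho\kappa(p/x)\kappa(x)$ otherwise. Then $f(p,1)/p^\rho$ is comparable to $\log(1/|p|)$ near $0$, which Taylor's formula excludes in $\mathcal C^\rho$.

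## 5. Some applications

### 5.1. Strong stable manifolds

Let $T$ be a $\mathcal C^r$ diffeomorphism, $r>1$, of a closed manifold $M$, with a continuous invariant splitting $E^s\oplus E^{cu}$. For some continuous Riemannian metric put

$$\lambda_s=\|DT|E^s\|,\qquad\lambda_u=\|(DT|E^{cu})^{-1}\|,\qquad\mu=\|DT|E^{cu}\|.$$

Assume $\lambda_s<1$ and $\lambda_s\lambda_u<1$. Fix a smooth exponential map and a smooth splitting $X\oplus Y$ sufficiently close to $E^s\oplus E^{cu}$.

**Corollary 5.1.** *The local strong stable manifolds are parametrized by $(m,x)\mapsto\exp_m(x+f_m(x))$, for small $x\in X_m$, and $f$ satisfies assertions (1)–(3) of Theorem A with these rates.*

*Proof.* We first note that (D) is stable, with the same rates, under two kinds of perturbation:

- perturbations of the maps $\Phi_{m_n}$ whose Lipschitz constants have a small sum over $n$;
- perturbations of the boundary conditions by functions of $z_0$ and $z_N$, respectively, with small Lipschitz constants.

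Indeed, such a perturbation, composed with the solution operator, is a contraction in the norm $\max_n|z_n|/c_n$ for every admissible $c$. The right side of the estimate in (D) is itself an admissible sequence, so that estimate survives with twice the constant.

Near the zero section, $\exp_{T(m)}^{-1}\circ T\circ\exp_m$ has a generating map $L_m+\mathcal N_m$, which is $\mathcal C^r$ jointly with $m$. Here $L_m$ is linear, and $\mathcal N_m$ has Lipschitz constant $O(\varrho^\gamma)$ on the ball of radius $\varrho$.

In the invariant splitting, $DT$ satisfies (D) by variation of constants. Passing to $X\oplus Y$ rewrites the errors $e_n$ by uniformly bounded isomorphisms and perturbs the boundary conditions slightly. So $L$ satisfies (D).

Let $\Lambda=\max\lambda_s<1$. Work over $M\times\{0,1,2,\dots\}$, with base map $(m,n)\mapsto(Tm,n+1)$. At level $n$, precompose $\mathcal N_m$ with the radial retraction onto the ball of radius $\varrho\Lambda^n$. For small $\varrho$ this system satisfies (D).

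Start at level $0$ with $|x|$ small. Every orbit segment used in Section 3 then satisfies $|z_n|\le C\Lambda^n|x|$. These points, and the line segments joining them, lie where the retractions are the identity. The proof uses (H3) only there. Also (H2) holds, since $\lambda_s<\mu$. So the proof applies. The resulting graph consists of points whose orbits approach that of $m$ at the rate $S_n$, and it is therefore the local strong stable manifold. ∎

For example, an area-preserving Anosov diffeomorphism of $\mathbb T^2$ admits a metric with $\lambda_s=\lambda_u=1/\mu<1$. Its family of local stable manifolds is thus $\mathcal C^{(r+1)/2}$ for $1<r<3$, $\mathcal C^2_{\log}$ for $r=3$, and $\mathcal C^2_*$ for $r>3$. Compare the last two conclusions with [HK90].

### 5.2. Holonomies of $C^1$ diffeomorphisms

Wilkinson [Wil13] proved that the stable holonomies of a $C^1$ partially hyperbolic diffeomorphism are $\rho$-Hölder when, in our notation, $\lambda_u\lambda_s^{1-\rho}\mu^\rho<1$. We show that this threshold cannot be raised.

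Let $A$ be an automorphism of $\mathbb T^3$ with eigenvalues $0<\lambda_s<1<\lambda_u^{-1}<\mu$, for instance one with characteristic polynomial $t^3-5t^2+6t-1$. Define $\rho_0\in(0,1)$ by $\lambda_u\lambda_s^{1-\rho_0}\mu^{\rho_0}=1$.

**Corollary 5.2.** *For every $\rho>\rho_0$ there are Anosov diffeomorphisms, arbitrarily $C^1$-close to $A$, with a local stable holonomy that is not $\rho$-Hölder.*

*Proof.* Choose $r>1$ so close to $1$ that the root $\rho_1$ of $\lambda_u\lambda_s^{r-\rho_1}\mu^{\rho_1}=1$ satisfies $r-1<\rho_1<\min\{\rho,1\}$. Use eigencoordinates $(x,y,p)$, scaled so that $[-3,3]^3$ embeds in the torus. With $\Gamma$ as in (4.1), define

$$T(x,y,p)=\big(\lambda_sx,\ \lambda_u^{-1}[y-\epsilon\kappa(y)\Gamma(p,x)],\ \mu p\big)$$

on this cube, and $T=A$ elsewhere. As $\epsilon\to0$, $T\to A$ in $C^1$. For small $\epsilon>0$, the lifted stable leaves lie in the planes $p=\text{const}$ and are graphs over $x$ of slope at most $1$.

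The holonomy from $\{x=0\}$ to $\{x=1\}$ sends $(0,0,p)$ to a point $(1,y(p),p)$, and $y(0)=0$. For small $p>0$, let $N$ be the first $n$ with $\mu^np>1$. For $n\le N$ the two lifted orbits are $(0,0,\mu^np)$ and $(\lambda_s^n,y_n,\mu^np)$, with $|y_n|\le\lambda_s^n$. Therefore

$$y(p)\ge\epsilon\sum_{n<N}\lambda_u^n\Gamma(\mu^np,\lambda_s^n)-(\lambda_u\lambda_s)^N.$$

At $p=(\lambda_s/\mu)^n$, the $n$th summand is $p^{\rho_1}/\sqrt2$. On the other hand,

$$(\lambda_u\lambda_s)^N=\lambda_s^{(1-r+\rho_1)N}\mu^{-\rho_1N}=o(p^{\rho_1}).$$

So $y(p)\ge cp^{\rho_1}$ along a sequence tending to $0$, and the holonomy is not $\rho$-Hölder. ∎

Passing to inverses gives the corresponding statement for unstable holonomies.

## Appendix A. Polynomial approximation in Banach spaces

Let $\phi$ be a bounded map from the unit ball of a Banach space to a Banach space. We write $\|\phi\|$ for its supremum norm, and $E_j(\phi)$ for its distance from the continuous polynomials of degree at most $j$.

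For $0<\ell\le1$ and $a>0$, write $\phi\in\mathcal O_a(\ell)$ if

$$\phi=\sum_{1\le i<a}P_i+\mathcal R,\qquad\deg P_i\le i,\qquad\|P_i\|\le C\ell^i,\qquad\|\mathcal R\|\le C\ell^a.$$

The constant $C$ is understood to be uniform over the family considered.

**Lemma A.1.** *Let $a\ge1$.*

*(a) $\phi\in\mathcal O_a(\ell)$ if and only if $\|\phi\|\le C\ell$ and $E_j(\phi)\le C\ell^{\min\{j+1,a\}}$ for all $j\ge1$.*

*(b) If $\phi\in\mathcal O_a(\ell)$ and $P$ is a homogeneous polynomial of degree $i\ge1$, then $P\circ\phi\in\|P\|\,\mathcal O_a(\ell)$ and $\|P\circ\phi\|\le C\|P\|\ell^i$.*

*(c) Let $\phi,\phi'\in\mathcal O_a(\ell)$. Let $\Psi$ be an operator-valued $\mathcal C^\sigma$ map, $\sigma>0$, on a ball containing $0$ and the range of $\phi$, with $\Psi(0)=0$. Then $\Psi(\phi)\phi'\in\mathcal O_{\min\{a,\sigma\}+1}(\ell)$.*

*Proof.* (a) For necessity, truncate the sum. For sufficiency when $a>1$, choose approximants $\Pi_j$ of degree at most $j$ within the stated bounds, for $1\le j\le\langle a\rangle$. Put $P_1=\Pi_1$ and $P_j=\Pi_j-\Pi_{j-1}$. The case $a=1$ is immediate.

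(b) Expand by multilinearity. A product of polynomial terms of total index $l$ has degree at most $l$ and norm $O(\|P\|\ell^l)$. Every term containing $\mathcal R$ is $O(\|P\|\ell^a)$.

(c) Put $a'=\min\{a,\sigma\}$. Taylor's formula and (b) give $\Psi(\phi)\in\mathcal O_{a'}(\ell)$. Multiply the two expansions. The remainder of $\Psi(\phi)$ times $\phi'$ is $O(\ell^{a'+1})$. The polynomial part of $\Psi(\phi)$ is $O(\ell)$, so its product with the remainder of $\phi'$ is $O(\ell^{a+1})$. The remaining products are handled as in (b). ∎

The next lemma is Campanato's criterion [Cam64]. We include the proof to cover Banach spaces.

**Lemma A.2.** *Let $\phi$ be bounded on the $h_0$-neighborhood of an open convex set $K$, with $h_0\le1/2$. Suppose $E_j(\phi(c+h\,\cdot))\le C\omega(h)$ for all $c\in K$ and $0<h\le h_0$.*

- *If $j=\langle\rho\rangle$ and $\omega(h)=h^\rho$, then $\phi\in\mathcal C^\rho(K)$.*
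- *If $j=\langle\rho\rangle$ and $\omega(h)=h^\rho\log(1/h)$, then $\phi\in\mathcal C^\rho_{\log}(K)$.*
- *If $j=\rho\in\mathbb N$ and $\omega(h)=h^\rho$, then $\phi\in\mathcal C^\rho_*(K)$.*

*The norms depend only on the given bounds.*

*Proof.* For polynomials of degree at most $j$, restriction to lines and polarization give

$$\sup_{B(c,2h)}\|D^iP\|\le Ch^{-i}\sup_{B(c,h)}|P|.$$

Choose $P_{c,h}$ within $C\omega(h)$ of $\phi$ on $B(c,h)$. The $i$th derivatives of $P_{c,h}$ and $P_{c,h/2}$ differ there by at most $Ch^{-i}\omega(h)$. Summing over dyadic scales, we see that for $i<\rho$ the derivatives $D^iP_{c,h}(c)$ converge to a bounded function $\phi_i(c)$, with $\phi_0=\phi$. The same summation bounds $D^iP_{c,h}$ on $B(c,h)$ by $C$ for $i<\rho$, and by $C\log(1/h)$ for $i=\rho$.

Comparing $P_{c,h}$ with $P_{c',h/2}$ gives

$$\|\phi_i(c')-D^iP_{c,h}(c')\|\le Ch^{-i}\omega(h)\qquad(i<\rho,\ |c'-c|\le h/2).\tag{A.1}$$

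Take $h=2|c'-c|$. Then (A.1) shows that each $\phi_i$ is continuous, and that $D\phi_i=\phi_{i+1}$ when $i+1<\rho$. For $i=\langle\rho\rangle$, the polynomial $D^iP_{c,h}$ is constant in the first two cases and affine in the third. Taking first or second differences in (A.1) proves the assertions. ∎
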